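\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{crly}[thm]{Corollary}
\newtheorem{eg}{Example}
\newcommand{\W}{\mathcal W}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title{How Small Can the Flock Size of Mutually Orthogonal Complementary Sets of Arbitrary Length Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mutually orthogonal complementary sets (MOCSs) are most useful when the length can be chosen freely, the flock size is small, and the set size is close to the flock size. Wu, Chen and Liu reached half of the flock size for lengths $2^{m-1}+2^t$. To our knowledge, every construction that covers all lengths has so far needed an unbounded flock size. In this paper, we prove that unimodular complete complementary codes of one fixed flock size exist for every length. For the binary alphabet, we construct MOCSs of every length $L$ whose flock size is $O(2^{\log^*L})$ and whose set size is a fixed fraction of it, where $\log^*$ is the iterated logarithm. At the lengths of Wu, Chen and Liu, we double the set size without changing the alphabet or the flock size.
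\end{abstract}

\section{Introduction}
Golay studied pairs of sequences whose aperiodic autocorrelations cancel at every nonzero shift \cite{Golay}. Tseng and Liu passed from pairs to Golay complementary sets (GCSs), and to mutually orthogonal complementary sets (MOCSs), which are collections of GCSs with vanishing cross-correlation sums \cite{TL}. The number $M$ of GCSs in an MOCS is at most the number $N$ of sequences in each of them. The extremal case $M=N$ is the complete complementary code (CCC) of Suehiro and Hatori \cite{SH}. In multicarrier code division multiple access, $M$ counts users and $N$ counts subcarriers.

Generalized Boolean functions yield CCCs of power-of-two length \cite{RC}. Wu, Chen and Liu \cite{WCL} used them to reach the lengths $2^{m-1}+2^t$ with $M/N=1/2$, and asked for more lengths and for $M/N=1$. Tian {\it et al.} gave further MOCSs of ratio $1/2$ \cite{Tian}. Kumar {\it et al.} constructed binary CCCs of lengths $10\cdot2^m$ and $26\cdot2^m$ \cite{KMP}, and paraunitary matrices provide other product lengths \cite{Das}. Sarkar {\it et al.} obtained polyphase CCCs of every length $L$, but their flock size is divisible by each prime factor of $L$ \cite{Sarkar}. For a single quaternary GCS of arbitrary length, the construction of Du and Jiang uses $O(\log L)$ sequences \cite{DJ}.

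The closest earlier work concerns Hadamard matrices, where Craigen introduced complementary sequences over signed groups \cite{Craigen}. As reported in \cite[App.~D]{Trade}, Young \cite{Young} has proved that the gaps between Hadamard orders near $x$ are $O(8^{\log^*x})$. That appendix derives a weaker bound from two-colored polynomial matrices, which in effect produce binary CCCs. We use such matrices below, and claim no novelty for them or for the appearance of $\log^*$. We know \cite{Young} only through this account, so other ingredients of our binary construction may overlap with it.

In this paper, we show that the flock size need not grow at all if arbitrary phases are allowed: there is one $N$ for which a unimodular CCC exists at every length (Theorem~\ref{thm:CCC}). This gives the optimal ratio, the whole range of lengths, and the optimal order of the flock size. For binary sequences of every length, we obtain flock size $O(2^{\log^*L})$ with a constant ratio (Theorem~\ref{thm:binary}). We do not obtain a bounded flock size over a fixed finite alphabet. Both theorems are existence results with large constants, and neither is expressed through Boolean functions.

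Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:main} states the results and compares them with earlier ones, and Section~\ref{sec:end} lists open questions. The longer proofs are in the appendices.

\section{Preliminaries and Definitions}\label{sec:pre}
Logarithms are to base two, and $\log^*x$ is the number of times that $\log$ must be applied to $x$ to reach a number at most $2$. We write $e(x)=\exp(2\pi\ii x)$, and $H_n$ is the Sylvester Hadamard matrix of order $n$. Constants implied by $O$, $\ll$ and $\asymp$ are absolute unless a subscript indicates otherwise.

\subsection{Correlation Functions}
Sequences are complex valued and are extended by zero to all of $\mathbb Z$. Their aperiodic correlations are
\[
\rho(c,d;u)=\sum_k c_{k+u}\overline{d_k},\qquad \rho(c;u)=\rho(c,c;u).
\]
A sequence of length $L$ is {\em unimodular} if its $L$ entries have modulus one, {\em $q$-ary} if they are $q$th roots of unity, and {\em binary} if they are $\pm1$. A binary sequence is $q$-ary for every even $q$.

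A {\em family} $\mathcal F$ is a finite list of sequences. Its {\em defect} is the vector $\Delta(\mathcal F)$ with coordinates
\[
\Delta(\mathcal F)_u=\frac1{|\mathcal F|}\sum_{c\in\mathcal F}\rho(c;u),\qquad u\ge1 .
\]

\subsection{Complementary Sets and Complete Complementary Codes}
\begin{defin}
Unimodular sequences $c^p_n$ of length $L$, where $0\le p<M$ and $0\le n<N$, form an {\em $(M,N,L)$-MOCS} if $\sum_n\rho(c_n^p,c_n^{p'};u)=0$ whenever $p\ne p'$ or $u\ne0$. We call $M$ the set size and $N$ the flock size. The MOCS is an {\em $(N,L)$-GCS} if $M=1$, and a {\em CCC} if $M=N$.
\end{defin}
Thus a GCS is a unimodular family with zero defect.

\subsection{Polynomial Matrices and Kernels}
For a matrix of Laurent polynomials $A(z)=\sum_jA_jz^j$, put $A^*(z)=\sum_j\overline{A_j}^{\,T}z^{-j}$. A sequence $c$ can be represented by $\sum_kc_kz^k$. It can also be represented by the {\em centered} polynomial $\sum_kc_kz^{2k-L+1}$, whose exponents form the symmetric set
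\[
J_L=\{1-L,\,3-L,\ldots,L-1\}.
\]
In either form, an $M\times N$ array of unimodular sequences is an MOCS exactly when its matrix satisfies $AA^*=NL\,I$. Replacing $A$ by $A\otimes H_2$ doubles both $M$ and $N$.

\begin{defin}
A {\em $(v,L)$-kernel} is a $2v\times2v$ matrix $A(z)=\sum_{j\in J_L}A_jz^j$ with $AA^*=2L\,I$, in which every $A_j$ is a $2\times2$ array of $v\times v$ signed permutation matrices. The first $v$ rows and columns have {\em color} $0$, and the others have color $1$.
\end{defin}
For example, $H_2$ is a $(1,1)$-kernel. If $A$ is a $(v,L)$-kernel, then $A\otimes I_2$ is a $(2v,L)$-kernel.

\section{Constructions of MOCSs with Arbitrary Lengths}\label{sec:main}
We begin with a single unimodular GCS and extend it to a CCC. After that we turn to binary sequences.

\begin{thm}\label{thm:GCS}
For every sufficiently large $L$, there is a unimodular $(4096,L)$-GCS.
\end{thm}
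\begin{IEEEproof}
See Appendix~\ref{app:GCS}.
\end{IEEEproof}

The construction has two parts. Nonlinear chirps of any length give a defect of norm $O(L^{1/8})$. Small changes in the phases of interleaved Golay pairs then cancel this defect exactly, since they can produce any defect of norm up to a constant times $L^{1/6}$ on the shifts concerned.

\begin{thm}\label{thm:CCC}
There is an absolute constant $N_0$ such that a unimodular $(N,N,L)$-CCC exists for every length $L\ge1$ and every power of two $N\ge N_0$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:CCC}.
\end{IEEEproof}

The entries in Theorem~\ref{thm:CCC} need not be roots of unity. For the alphabets of \cite{WCL} we use the following rules. Product, sum and conversion steps of the kind in (a), (c) and (d) appear in \cite[App.~D]{Trade}. Rule (b) performs an additive step while only doubling $v$.

\begin{lemma}\label{lem:rules}
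Suppose that a $(v,a)$-kernel exists.
\begin{enumerate}
\item[(a)] If a $(v,b)$-kernel exists, then so does a $(v,2ab)$-kernel.
\item[(b)] A $(2v,8a+2)$-kernel exists.
\item[(c)] If a $(v',b)$-kernel exists, then so does a $(4vv',2a+b)$-kernel.
\item[(d)] If $v$ is a power of two, then a binary $(2v,2v,a)$-CCC exists.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:rules}.
\end{IEEEproof}

\begin{crly}\label{cor:two}
Let $1\le t\le m-1$ and $k\ge1$. Then there is a binary $(2^{k+1},2^{k+1},2^{m-1}+2^t)$-CCC.
\end{crly}
\begin{IEEEproof}
By (d), it suffices to find a kernel of this length with $v=2$. Rule (a) with $b=1$ doubles the length and keeps $v$. In particular all powers of two occur with $v=1$, which settles $t=m-1$. If $t\le m-3$, the length is $2^{t-1}(8a+2)$ with $a=2^{m-3-t}$, and (b) applies. If $t=m-2$, the length is $3\cdot2^t$. Let $f,g$ be the centered polynomials of the complementary pair $(1,1,-1)$, $(1,\ii,1)$. In $\left(\begin{smallmatrix}f&g\\-g^*&f^*\end{smallmatrix}\right)$, replace $1$ by $I_2$ and $\ii$ by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The result is a $(2,3)$-kernel.
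\end{IEEEproof}

The main construction of \cite[Cor.~5]{WCL} has parameters $(2^k,2^{k+1},2^{m-1}+2^t)$, so Corollary~\ref{cor:two} doubles its set size in every case.

\begin{eg}
Rule (b) turns $H_2$ into a $(2,10)$-kernel, and two doublings give a $(2,40)$-kernel. We obtain binary $(4,4,40)$- and $(8,8,40)$-CCCs, whereas \cite{WCL} gives $(2,4,40)$- and $(4,8,40)$-MOCSs.
\end{eg}

\begin{eg}
Rule (b) with $a=2$ and $a=4$ gives kernels of lengths $18$ and $34$ with $v=2$. Their product has length $2\cdot18\cdot34=1224$ and still has $v=2$. Hence there is a binary $(4,4,1224)$-CCC, although $1224$ has four nonzero binary digits.
\end{eg}

Alternating long products with single uses of rule (b) produces so many lengths that boundedly many of them add up to any given $L$.

\begin{thm}\label{thm:binary}
There is an absolute constant $C$ such that, for every $L\ge1$, there exist
\begin{enumerate}
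\item[(a)] a binary $(M,2^{20}M,L)$-MOCS for every power of two $M\ge C\,2^{\log^*L}$;
\item[(b)] a binary $(N,N,L)$-CCC for every power of two $N\ge C^{1+\log^*L}$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:binary}.
\end{IEEEproof}

The flock size in (a) grows as the cube root of Young's bound $8^{\log^*L}$. His bound, however, concerns square matrices, which correspond to $M=N$. Part (b) is a by-product and does not improve his base. Table~\ref{tab} lists the parameters of the sequence constructions.

\begin{table}[ht]
\caption{MOCSs with non-power-of-two lengths}\label{tab}
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
Construction & Alphabet & Length $L$ & $M/N$ & Flock size\\ \hline\hline
\cite{WCL} & $q$-ary, $q$ even & $2^{m-1}+2^t$ & $1/2$ & $4$ or more\\ \hline
\cite{KMP} & binary & $10\cdot2^m$, $26\cdot2^m$ & $1$ & powers of two\\ \hline
\cite{Sarkar} & depends on $L$ & all & $1$ & at least $\prod_{p\mid L}p$\\ \hline
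\cite{DJ} & quaternary & all & $1/N$ & $O(\log L)$\\ \hline\hline
Corollary~\ref{cor:two} & binary & $2^{m-1}+2^t$ & $1$ & $4$ or more\\ \hline
Theorem~\ref{thm:binary}(a) & binary & all & $2^{-20}$ & $O(2^{\log^*L})$\\ \hline
Theorem~\ref{thm:binary}(b) & binary & all & $1$ & $2^{O(\log^*L)}$\\ \hline
Theorem~\ref{thm:CCC} & unimodular & all & $1$ & $O(1)$\\ \hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:end}
We have shown that unimodular CCCs of a fixed flock size exist at every length, and that binary MOCSs of constant ratio exist at every length with flock size $O(2^{\log^*L})$. At the lengths of \cite{WCL}, binary CCCs exist from flock size four onward.

Two questions remain. The first is the least admissible $N_0$ in Theorem~\ref{thm:CCC}; our proof gives flock size $2^{4095}$ for large $L$. The second is whether that theorem holds for binary sequences. Substituting a cyclic shift for $z$ would then give Hadamard matrices of order $2^cL$ for a fixed $c$ and all $L$, which is the open Problem~13 of \cite{Survey}.

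\appendices
\section{Proof of Theorem \ref{thm:GCS}}\label{app:GCS}
We need three lemmas. In this appendix a sequence $c$ is identified with $\sum_kc_kz^k$, so that $\rho(c;u)$ is the coefficient of $z^u$ in $cc^*$. The norm $\|\cdot\|$ is Euclidean. A family is {\em unimodular on} a set if its members have modulus one on that set and vanish elsewhere. Translating a family does not change its defect.

\begin{lemma}\label{lem:glue}
Let the families $\mathcal F_j$ be unimodular on sets that partition an interval of length $L$. Suppose that $|\mathcal F_j|=2^{n_j}$ and $\sum_j2^{n_j}\le2^g$. Then there is a family of $2^g$ unimodular sequences of length $L$ with defect $\sum_j\Delta(\mathcal F_j)$.
\end{lemma}
\begin{IEEEproof}
Order the families by decreasing size. Then $b_j=\sum_{l<j}2^{n_l}$ is a multiple of $2^{n_j}$. Let $f_{j,0},f_{j,1},\ldots$ be the members of $\mathcal F_j$, and put
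\[
c_x=\sum_j(-1)^{b_j\cdot x}f_{j,\,x\bmod2^{n_j}},\qquad0\le x<2^g,
\]
where the dot is the inner product of binary expansions. As a function of $x$, each entry of the $j$th term is a combination of the Walsh functions with indices in $[b_j,b_j+2^{n_j})$. These ranges are disjoint, so the cross-correlations of different terms average to zero over $x$.
\end{IEEEproof}

The next lemma shapes a spectrum through the sweep rate of a chirp. This idea is classical in radar \cite{Fowle} and in the theory of flat polynomials \cite{Kahane}.

\begin{lemma}\label{lem:chirp}
For every $n\ge1$, there is a family of $128$ unimodular sequences of length $n$ whose defect has norm $O(n^{1/8})$.
\end{lemma}
\begin{IEEEproof}
We may assume that $n$ is large. Let $\beta$ be the probability density on $[0,1/2]$ proportional to $\sin^{30}(2\pi\omega)$, and let $F:[0,1]\to[0,1/2]$ be the inverse of its distribution function. Since $\beta$ is a combination of the functions $e(2j\omega)$ with $|j|\le15$,
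\begin{equation}\label{eq:flat}
\int_0^1e(uF(x))\,dx=\int_0^{1/2}\beta(\omega)e(u\omega)\,d\omega=0\qquad(u=32,64,\ldots).
\end{equation}
The density is analytic, is positive inside the interval, and vanishes to order $30$ at both ends. So near $0$ we have $F(x)=\Phi(x^{1/31})$ with $\Phi$ analytic and $\Phi'(0)>0$, and $F(1-x)=1/2-F(x)$. Put $\psi(t)=n\int_0^{t/n}F$ and $d(t)=\min(t,n-t)$. It follows that, for $0<t<n$,
\begin{equation}\label{eq:psi}
\psi''(t)\asymp n^{-1/31}d(t)^{1/31-1},\qquad|\psi^{(j+2)}(t)|\ll_j\psi''(t)\,d(t)^{-j}.
\end{equation}

Fix a smooth $\eta:\mathbb R\to[0,\pi/2]$ that equals $\pi/2$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Let $s=n^{1/20}$ and
\[
\chi_-(t)=\sin\eta(t/s),\quad\chi_+(t)=\chi_-(n-t),\quad\chi(t)=\cos\eta(t/s)\cos\eta((n-t)/s).
\]
The family consists of the sequences
\[
e\bigl(\psi(k)+rk/32\bigr)\bigl(\chi(k)\pm\ii\chi_-(k)\pm\ii\chi_+(k)\bigr),\qquad0\le k<n,
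\]
for $0\le r<32$ and all four choices of signs. They are unimodular. Averaging over $r$ shows that $\Delta_u=0$ unless $32\mid u$. For $32\mid u$, averaging over the signs gives
\[
\Delta_u=\sum_{0\le k<n-u}\Gamma(k)\,e(\phi(k)),\qquad\phi(t)=\psi(t+u)-\psi(t),
\]
where $\Gamma(k)=\chi(k)\chi(k+u)+\chi_-(k)\chi_-(k+u)+\chi_+(k)\chi_+(k+u)$.

{\it Case 1:} $u\le2s$. Here $|\Gamma|\le1$, and $\Gamma(k)=1$ for all but $O(s)$ values of $k$. Both $\phi(k)$ and $uF(t/n)$, for $k\le t\le k+1$, lie between $uF(k/n)$ and $uF((k+u)/n)$. The lengths of these ranges add up to at most $u^2$. Hence $\Delta_u$ differs from $\int_0^ne(uF(t/n))\,dt$ by $O(s+u^2)$, and (\ref{eq:flat}) gives $\Delta_u=O(s^2)$.

{\it Case 2:} $u>2s$. Only the term $g(t)=\chi(t)\chi(t+u)$ of $\Gamma$ remains. Put $D(t)=\min(t,n-u-t)$. On the support of $g$ we have $D\ge s$, and $g$ is constant where $D>2s$. Thus $|g^{(j)}|\ll_jD^{-j}$.

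We have $\phi'(t)=\int_t^{t+u}\psi''$. On $[t,t+u]$ the function $d$ is at least $D(t)$, and on a subinterval of length $s$ it is at most $2D(t)$. So (\ref{eq:psi}) gives, on the support of $g$,
\[
0<\phi'\le\tfrac12,\qquad|\phi^{(j+1)}|\ll_j\phi'D^{-j},\qquad\phi'D\gg sn^{-1/31}\ge n^{1/60}.
\]
By Poisson summation, $\Delta_u=\sum_{h\in\mathbb Z}\int g(t)e(\phi(t)-ht)\,dt$. Put $R_h=\max(1,|h|)\,n^{1/60}$. Since $|\phi'-h|\ge\max(1,|h|)\phi'$, the $j$th derivative of $1/(\phi'-h)$ is $O_j(D^{1-j}/R_h)$. An integration by parts replaces $g$ by a constant times $(g/(\phi'-h))'$, which obeys the same derivative bounds with an extra factor $1/R_h$. After $120$ such steps we obtain $\Delta_u\ll n\sum_hR_h^{-120}\ll1/n$.

The two cases give $\|\Delta\|\ll s^{5/2}=n^{1/8}$.
\end{IEEEproof}

\begin{lemma}\label{lem:absorb}
There is an absolute constant $c_0>0$ such that every large $n$ admits a length $n'\le27n$ with the following property. Let $T$ be any complex vector supported on the shifts $1,\ldots,n$ with $\|T\|\le c_0n^{1/6}$. Then there are families, unimodular on sets that partition an interval of length $n'$, whose defects add up to $T$. Their sizes are powers of two with sum $216$.
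\end{lemma}
\begin{IEEEproof}
Let $a$ be the least even integer with $2^{3a}\ge n$, and put
\[
m_1=2^a+1,\qquad m_2=2^{a+1}+1,\qquad m_3=2^{a+2}+1 .
\]
These numbers are pairwise coprime, because $2m_1-m_2=2m_2-m_3=1$, $4m_1-m_3=3$ and $3\nmid m_1$. Their product exceeds $n$, so no shift in $[1,n]$ is divisible by all three.

{\it Step 1: one modulus.} Fix $m\in\{m_1,m_2,m_3\}$, and let $K$ be the power of two with $n/2<mK\le n$. Then $K\asymp n^{2/3}$. Let $E=\sum_{u=1}^nE_uz^u$ satisfy $\|E\|\le n^{1/6}$, with $E_u=0$ whenever $m\mid u$.

For $j=0,1,2$, split the integers in $[jmK,(j+1)mK)$ into the set $P_j$ of multiples of $m$ and its complement $V_j$. As $m-1$ and $K$ are powers of two, each of these six sets is a translate of a set of distinct subset sums. The generators are $m,2m,4m,\ldots,mK/2$ for $P_j$, together with $1,2,4,\ldots,(m-1)/2$ for $V_j$. Golay's recursion $(f,g)\mapsto(f+z^df',f-z^df')$ with $f'=g$, started at $(1,1)$ and run over the generators $d$, therefore gives a binary pair with zero defect on each set.

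Let $p_1,p_2$ be the pair on $P_0$, so that $p_1p_1^*+p_2p_2^*=2K$. Put $h_\alpha=(2/K)Ep_\alpha$. Then $h_\alpha$ is supported on $V_0\cup V_1\cup V_2$, and Parseval's identity gives
\begin{equation}\label{eq:h}
\|h_1\|^2+\|h_2\|^2=8\|E\|^2/K\le1 .
\end{equation}
Write $h_{\alpha j}$ for the restriction of $h_\alpha$ to $V_j$.

For each $j$ we define a family $\mathcal G_j$ of size $16$, unimodular on $P_0\cup V_j$. Let $v_1,v_2$ be the pair on $V_j$. Its members are indexed by $\alpha\in\{1,2\}$, $v\in\{v_1,\ii v_1,v_2,\ii v_2\}$ and a sign, and are
\[
v\cos\theta\pm(p_\alpha+\ii v\sin\theta),\qquad\theta=\arcsin\operatorname{Im}(h_{\alpha j}\bar v).
\]
All operations in this display are entrywise. Averaging over the sign removes the cross terms between the two summands. Entrywise, $\ii v\sin\theta=(h_{\alpha j}-v^2\overline{h_{\alpha j}})/2$, whose average over $v$ is $h_{\alpha j}/2$. Hence, for $u\ge1$, the value $\Delta(\mathcal G_j)_u$ is the coefficient of $z^u$ in
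\begin{equation}\label{eq:cross}
\frac14\sum_{\alpha=1}^2\bigl(h_{\alpha j}p_\alpha^*+p_\alpha h_{\alpha j}^*\bigr)
\end{equation}
plus the average over $\alpha$ and $v$ of
\begin{equation}\label{eq:side}
\sum_kv_{k+u}\overline{v_k}\cos(\theta_{k+u}-\theta_k).
\end{equation}
The sum of (\ref{eq:cross}) over $j$ is exactly $E+E^*$. The expression (\ref{eq:side}) vanishes for $u\ge mK$, and its average would be zero if every cosine were replaced by $1$. That replacement changes it by at most
\[
\tfrac12\sum_k(\theta_{k+u}-\theta_k)^2\le2\|\theta\|^2\ll\|E\|^2/K,
\]
by (\ref{eq:h}). Therefore $\sum_j\Delta(\mathcal G_j)-E$ is supported on $[1,n]$, depends continuously on $E$, and has norm $O(\sqrt n\,\|E\|^2/K)=O(n^{-1/6}\|E\|^2)$.

Give each $\mathcal G_j$ its own copy of $[0,3mK)$, and fill the four unused sets in that copy with their pairs of zero defect. This takes total length at most $9n$ and total size $3(16+8)=72$.

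{\it Step 2: all shifts.} Given $E\in\mathbb C^n$ with $\|E\|\le n^{1/6}$, assign each coordinate $E_u$ to the first modulus that does not divide $u$. Apply Step~1 to the three parts, on consecutive intervals. The total size is $216$, and the total length $n'\le27n$ does not depend on $E$. The defects add up to $E+R(E)$, where $R$ is continuous, takes values in $\mathbb C^n$, and satisfies $\|R(E)\|\le C_0n^{-1/6}\|E\|^2$ for an absolute $C_0\ge1$.

Let $r=n^{1/6}/(2C_0)$. If $\|T\|\le r/2$, then $E\mapsto T-R(E)$ maps the closed ball of radius $r$ into itself. By Brouwer's theorem it has a fixed point, and there $E+R(E)=T$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:GCS}]
Put $n=\lfloor L/28\rfloor$ and take $n'$ from Lemma~\ref{lem:absorb}. Divide the first $L-n'$ positions into at most $29$ intervals of length at most $n$, and place a family from Lemma~\ref{lem:chirp} on each. The sum of their defects is supported on $[1,n]$ and has norm $O(n^{1/8})$. For large $L$ this is below $c_0n^{1/6}$, so Lemma~\ref{lem:absorb} provides families on the last $n'$ positions that cancel it. Since $29\cdot128+216\le4096$, Lemma~\ref{lem:glue} finishes the proof.
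\end{IEEEproof}

\section{Proof of Theorem \ref{thm:CCC}}\label{app:CCC}
Lemma~\ref{lem:glue}, applied to $L$ single entries, gives a $(2^g,L)$-GCS whenever $2^g\ge L$. The members of a GCS may also be repeated. With Theorem~\ref{thm:GCS}, we get one $G=2^g$ such that a unimodular $(G,L)$-GCS exists for every $L$. Let $f_0,\ldots,f_{G-1}$ be its centered polynomials. Each $f_j^*$ is again the centered polynomial of a unimodular sequence of length $L$.

We insert them into the standard square complex orthogonal design \cite{TH}:
\[
O_0=(f_0),\qquad O_j=\begin{pmatrix}O_{j-1}&f_jI\\-f_j^*I&O_{j-1}^*\end{pmatrix}.
\]
By induction $O_jO_j^*=O_j^*O_j=(\sum_{l\le j}f_lf_l^*)I$. So $O=O_{G-1}$ has order $N=2^{G-1}$ and satisfies $OO^*=GL\,I$. Index its rows and columns by $\mathbb F_2^{G-1}$. By induction again, the entry at $(x,y)$ is nonzero exactly when $x$ and $y$ differ in at most one coordinate, and it is then some $\pm f_j$ or $\pm f_j^*$.

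Take a linear map $\mathbb F_2^{G-1}\to\mathbb F_2^g$ that sends the unit vectors to the $G-1$ nonzero vectors. Its fibers, the cosets of a Hamming code, split the columns into $G$ classes of size $N/G$. Each row of $O$ has exactly one nonzero entry in each class. Let $B$ be block diagonal, with a block $H_{N/G}$ on each class. Then every entry of $OB$ is some $\pm f_j$ or $\pm f_j^*$, and $(OB)(OB)^*=NL\,I$. This is an $(N,N,L)$-CCC. Kronecker products with $H_2$ give all larger powers of two. \hfill\IEEEQED

\section{Proof of Lemma \ref{lem:rules}}\label{app:rules}
Let $A$ and $B$ be the given kernels of lengths $a$ and $b$. With blocks arranged by color, put
\[
\Lambda(z)=\begin{pmatrix}zI&0\\0&z^{-1}I\end{pmatrix},\qquad H=\begin{pmatrix}I&I\\I&-I\end{pmatrix}.
\]
For a square matrix $P$ and a nonzero constant $c$, the identity $PP^*=cI$ implies $P^*P=cI$.

(a) Take $C=A(z)\Lambda(z^a)B(z^{2a})$, so that $CC^*=4ab\,I$. Each element of $J_{2ab}$ is uniquely of the form $j\pm a+2aj'$ with $j\in J_a$ and $j'\in J_b$. So every block of every coefficient of $C$ is a single product of two signed permutation matrices.

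(b) Put $P=A(z^4)\Lambda(z^{4a+2})H$. Then $PP^*=4a\,I$. The exponents of $P$ form the symmetric set $S=\pm\{6,14,\ldots,8a-2\}$, and its coefficients are $2\times2$ arrays of signed permutation matrices. The matrix
\[
C=\begin{pmatrix}P&I\\-I&P^*\end{pmatrix}
\]
satisfies $CC^*=(4a+1)I$. Let its rows and columns inherit their colors from $P$ and $P^*$, and sort them by color. Each of its four color blocks has a signed permutation matrix at every exponent in $S$. The two diagonal blocks also have one at exponent $0$, and there are no other terms.

In $C'=\Lambda(z^2)C\Lambda(z^{-1})$, the diagonal blocks are shifted by $\pm1$ and the other blocks by $\pm3$. The four translates $S\pm1$, $S\pm3$ and the points $\pm1$ partition $J_{8a+2}$. So at each exponent in $J_{8a+2}$ exactly one block of $C'$ is nonzero. Hence $HC'H$ has coefficients of the required form, and its Gram matrix is $2(8a+2)I$.

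(c) Put $P=A(z)\Lambda(z^{a+b})H$. Its exponents form $J_{2a+b}\setminus J_b$, its coefficients are $2\times2$ arrays of signed permutation matrices, and $PP^*=4a\,I$. Since $P\otimes I$ commutes with $I\otimes B$, the matrix
\[
C=\begin{pmatrix}P\otimes I_{2v'}&I_{2v}\otimes B\\-I_{2v}\otimes B^*&P^*\otimes I_{2v'}\end{pmatrix}
\]
satisfies $CC^*=(4a+2b)I$. Color each index by the sum modulo two of the colors of its two tensor factors. At each exponent, either only the $P$-blocks or only the $B$-blocks contribute. Thus each row and each column of each coefficient has exactly one nonzero entry of either color, and it is $\pm1$. Sorting by color gives the kernel.

(d) All coefficients of $A(I_2\otimes H_v)$ have entries $\pm1$, and its Gram matrix is $2va\,I$. \hfill\IEEEQED

\section{Proof of Theorem \ref{thm:binary}}\label{app:binary}
Let $\W_t$ be the set of even numbers $w$ for which a $(2^t,w/2)$-kernel exists. Then $2\in\W_0\subseteq\W_1\subseteq\cdots$. By Lemma~\ref{lem:rules}, each $\W_t$ is closed under multiplication, and
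\begin{equation}\label{eq:W}
w\in\W_t,\ w'\in\W_{t'}\quad\Longrightarrow\quad4(1+2w)\in\W_{t+1},\quad2w+w'\in\W_{t+t'+2}.
\end{equation}
Adding one binary digit at a time shows that an even $w>0$ lies in $\W_t$ once $t\ge2\log w$.

Our aim is to write every even $n$ as a sum of boundedly many elements of $\W_{\log^*n+O(1)}$. Fix $\epsilon=10^{-4}$ and $\gamma=1/2000$. We shall repeatedly use one inequality. If $u,u'$ are independent random integers with the same distribution, and $c,d\ge1$ are fixed integers, then
\begin{equation}\label{eq:pair}
\Pr(d\mid1+cuu')\le\Pr(u\equiv u'\bmod d).
\end{equation}
Indeed, the left side is zero unless $c$ is a unit modulo $d$. In that case it equals $\sum_x\mu(x)\mu(-(cx)^{-1})$, summed over the units, where $\mu$ is the distribution modulo $d$. The Cauchy--Schwarz inequality gives (\ref{eq:pair}).

The first lemma shows that $\W_t$ is large. Its count of small prime factors follows the idea of Gallagher's larger sieve \cite{Gallagher}.

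\begin{lemma}\label{lem:rich}
There are absolute constants $t_0,Z_0$ such that $|\W_t\cap[1,Z]|\ge Z^{1-\epsilon}$ whenever $Z_0\le Z\le n$ and $t=\log^*n+t_0$.
\end{lemma}
\begin{IEEEproof}
Put $h_t(\ell)=\ell^{-1}\log|\W_t\cap[1,2^\ell]|$. We claim that, for large $\ell$ and $\ell'=2^{\ell^{1/4}}$,
\begin{equation}\label{eq:amp}
h_t(\sqrt\ell)\ge\tfrac12\quad\Longrightarrow\quad h_{t+1}(\ell')\ge h_t(\ell)-11/\log\ell'.
\end{equation}
Let $U=\W_t\cap[1,2^{\sqrt\ell}]$ and $y=2^{\sqrt\ell/4}$. Fix $w\in\W_t\cap[1,2^\ell]$, choose $u,u'\in U$ uniformly and independently, and put $m=1+2wuu'$. Then $4m\in\W_{t+1}$ and $4m\le2^{\ell+3\sqrt\ell}\le2^{2\ell}$.

Count prime factors with multiplicity. A nonzero difference $u-u'$ has at most $\sqrt\ell$ of them. So by (\ref{eq:pair}), the expected number of prime factors $p\le y$ of $m$ is at most
\[
\sum_{p\le y}\ \sum_{1\le j\le2\ell}\Pr(p^j\mid u-u')\le\sqrt\ell+2\ell y/|U|\le\sqrt\ell+1 .
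\]
At most $8\sqrt\ell$ prime factors exceed $y$. Hence each $w$ yields some $m$ with at most $10\sqrt\ell$ prime factors. Each $m$ comes from at most $|U|^2$ values of $w$, so we obtain at least $2^{\ell h_t(\ell)-2\sqrt\ell}$ such numbers $m$.

Let $k=\lfloor\ell'/(\ell+3\sqrt\ell)\rfloor$. Every product $(4m_1)\cdots(4m_k)$ lies in $\W_{t+1}\cap[1,2^{\ell'}]$. A tuple $(m_1,\ldots,m_k)$ is determined by its product and an assignment of the prime factors to the $k$ places. So each product arises at most $k^{10k\sqrt\ell}\le2^{10k\ell^{3/4}}$ times. Since $k\ell/\ell'=1-O(\ell^{-1/2})$, this proves (\ref{eq:amp}).

Now put $\delta(\ell)=1-\epsilon+11/\log\ell$. Take a large constant $\lambda$, and let $\lambda_0=2^{\sqrt\lambda}$ and $\lambda_{j+1}=2^{\lambda_j^{1/4}}$. Choose $t_0$ so that $\W_{t_0}$ contains all even numbers up to $2^{\lambda_0}$. We show by induction that $h_{t_0+j}\ge\delta$ on $[\lambda,\lambda_j]$. This holds for $j=0$. If $\lambda_j<\ell'\le\lambda_{j+1}$, then $\ell=(\log\ell')^4$ and $\sqrt\ell$ both lie in $[\lambda,\lambda_j]$. As $\ell'\ge\ell^2$, we have $\delta(\ell)-11/\log\ell'\ge\delta(\ell')$, and (\ref{eq:amp}) completes the step.

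Finally, $\lambda_{j+1}^{1/8}\ge2^{\lambda_j^{1/8}}$, so $\lambda_j\ge n$ for $j=\log^*n$.
\end{IEEEproof}

We now use the circle method. From here on, $q$ denotes a denominator and $\|\cdot\|$ is the distance to the nearest integer. For $X\ge1$, define
\[
Q_X(\theta)=\min_{q\ge1}\max(q,\,X\|q\theta\|).
\]
Dirichlet's approximation theorem gives $Q_X(\theta)\le\sqrt X$. The set of $\theta\in[0,1]$ with $Q_X(\theta)\le Q$ has measure at most $2Q^2/X$.

We use Vinogradov's bilinear estimate \cite[Ch.~13]{IK} in the following form. If $S$ is a set of integers in $[1,Z]$, $\gcd(p,q)=1$ and $|\theta-p/q|\le q^{-2}$, then
\[
\Bigl|\sum_{s,s'\in S}e(\theta ss')\Bigr|\ll Z^2\Bigl(\frac1q+\frac1Z+\frac q{Z^2}\Bigr)^{1/2}\log^2(2qZ).
\]
Put $Q=Q_{Z^2}(\theta)$, and choose $p/q$ by Dirichlet's theorem with $q\le2Z^2/Q$ and $|q\theta-p|\le Q/(2Z^2)$. The definition of $Q$ forces $q\ge Q$. Hence, for $Z\ge2$,
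\begin{equation}\label{eq:vino}
\Bigl|\sum_{s,s'\in S}e(\theta ss')\Bigr|\ll Z^2\,Q_{Z^2}(\theta)^{-1/2}\log^2Z .
\end{equation}

For a bounded random positive integer $a$, write $\hat a(\theta)=\mathbb E\,e(\theta a)$. Its {\em size} is its largest value, and its {\em spread} is the ratio of its largest value to its smallest. We call it {\em $B$-regular} if its spread is at most $2$ and $\Pr(d\mid a)\le Bd^{-\gamma}$ for all $d\ge1$. A constant $m$ is $m$-regular.

\begin{lemma}\label{lem:prod}
There is an absolute $C_1$ with the following property. Let $k,B\ge2$, and let $a_1,\ldots,a_k$ be independent and $B$-regular, with sizes $X_1,\ldots,X_k$. Let $\prod X_j\le X\le2\prod X_j$, and suppose that $Q=Q_X(\theta)\ge2^{(k\log B)^{C_1}}$. Suppose also that some index $l$ satisfies
\[
X_l\ge Q^{1.6},\qquad|\hat a_l(\theta')|\le\delta\ \text{ whenever }\ Q_{X_l}(\theta')\ge Q^{1/2}.
\]
Then $|\mathbb E\,e(\theta a_1\cdots a_k)|\le\delta+Q^{-\gamma/10}$.
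\end{lemma}
\begin{IEEEproof}
Let $q$ attain the minimum defining $Q$, and write $q\theta=p+\eta$ with $p\in\mathbb Z$ and $|\eta|=\|q\theta\|$. Minimality gives $\gcd(p,q)=1$. Condition on $c=\prod_{j\ne l}a_j$, and put $g=\gcd(c,q)$, $X'=X/c$ and $Q'=Q_{X'}(c\theta)$. Then $X_l\le X'\le2^kX_l$. We first show that
\begin{equation}\label{eq:transfer}
Q'\ge\min\bigl(Q/g,\ X'/(2Q)\bigr).
\end{equation}
Suppose that $Q'<X'/(2Q)$, and let $q'$ attain $Q'$. Both $\|q'c\theta\|$ and $|q'c\eta/q|$ are at most $QQ'/(qX')<1/(2q)$. So $\|q'cp/q\|<1/q$, which forces $q\mid q'c$ and $q'\ge q/g$. It also gives $X'\|q'c\theta\|=(q'/q)X|\eta|$. Thus $Q'=(q'/q)Q\ge Q/g$, proving (\ref{eq:transfer}).

If $g\le Q^{0.4}$, then $Q_{X_l}(c\theta)\ge2^{-k}Q'\ge2^{-k-1}Q^{0.6}\ge Q^{1/2}$. The conditional expectation then has modulus at most $\delta$.

Every divisor of $c$ is a product of divisors of the $a_j$ with $j\ne l$. Regularity and independence therefore give
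\[
\Pr(g>Q^{0.4})\le\tau_k(q)B^kQ^{-0.4\gamma},
\]
where $\tau_k$ counts ordered factorizations into $k$ factors. For a prime $\pi\ge k^{10/\gamma}$ we have $\tau_k(\pi^j)\le k^j\le\pi^{j\gamma/10}$. For a smaller prime we have $\tau_k(\pi^j)\le(j+1)^k\le2^{O(k^2)}\pi^{j\gamma/10}$. Hence $\tau_k(q)\le2^{k^{O(1)}}Q^{\gamma/10}$, and the probability is at most $Q^{-\gamma/10}$ if $C_1$ is large.
\end{IEEEproof}

\begin{lemma}\label{lem:random}
Let $n$ be large and $t=\log^*n+t_0$. There is a random element $\xi$ of $\W_{t+2}$ whose size $X$ satisfies $\log(n/X)=(1+o(1))(\log n)^{1/4}$, and for which
\[
|\hat\xi(\theta)|\le Q_X(\theta)^{-\gamma/50}\quad\text{whenever}\quad Q_X(\theta)\ge H:=2^{(\log^*n)^{C_3}}.
\]
Here $C_3$ is an absolute positive integer.
\end{lemma}
\begin{IEEEproof}
For each large $Z\le n$, cover $[1,Z]$ by $O(Z^\epsilon\log Z)$ intervals whose endpoints have ratio $1+Z^{-\epsilon}$. By Lemma~\ref{lem:rich}, one of them contains at least $Z^{1-3\epsilon}$ elements of $\W_t\cap[1,Z]$. Multiply these elements by a power of two so that the largest lies in $(Z/2,Z]$. Call the resulting subset of $\W_t$ the set $S_Z$.

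We build $\xi$ in three steps, using large absolute constants $Z_1$ and then $Z_2$. All factors below are chosen independently.

{\it Step 1.} For $Z\ge Z_1$, let
\[
a(Z)=1+2\prod_Ys_Ys_Y',
\]
where $s_Y,s'_Y$ are uniform on $S_Y$, and $Y$ runs over the numbers $Z^{1000^{-j}}$, $j\ge0$, that are at least $\log Z$. Then $4a(Z)\in\W_{t+1}$. Its size $X_a$ satisfies
\[
\log X_a=\tfrac{2000}{999}\log Z+O(\log\log Z),
\]
so $Z^2\le X_a\le Z^3$. Its spread is $1+O((\log Z)^{-\epsilon})$. Conditioning on everything except $s_Z$ shows that no value has probability above $Z^{-0.9}$.

We claim that $a(Z)$ is $(\log Z)$-regular. Only $(\log Z)^{1000}<d\le Z^3$ needs attention. For such $d$, the largest listed $Y\le d$ satisfies $Y\ge d^{1/1000}$. Applying (\ref{eq:pair}) to $s_Y,s_Y'$ gives $\Pr(d\mid a(Z))\le1/|S_Y|\le d^{-\gamma}$.

Next we show that
\begin{equation}\label{eq:a}
|\widehat{a(Z)}(\theta)|\le Q^{-1/4}\quad\text{if}\quad Q=Q_{X_a}(\theta)\ge Z^{1/50}.
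\end{equation}
Condition on the factors with $Y<Z$. Then $a(Z)=1+cs_Zs_Z'$ with $c\le Z^{0.003}\le Q^{0.15}$, and $X_a\le4cZ^2$. Multiplying a denominator by $c$ shows that $Q\le4c\,Q_{Z^2}(c\theta)$. By (\ref{eq:vino}), the conditional expectation is $O(Z^{6\epsilon}Q^{-0.425}\log^2Z)$. This proves (\ref{eq:a}), because $Z^{6\epsilon}\le Q^{0.03}$.

{\it Step 2.} For $Z\ge Z_2$, let
\[
b(Z)=1+2\cdot4^k\,a(Z)\prod_Ya(Y)a'(Y).
\]
Here $Y$ runs over the numbers $Z^{20^{-j}}$, $j\ge1$, that are at least $Z_1$, the variable $a'(Y)$ is a copy of $a(Y)$, and $k=O(\log\log Z)$ is the number of random factors. Then $4b(Z)\in\W_{t+2}$. The size $X_b$ satisfies
\[
\log X_b=\alpha\log Z+O((\log\log Z)^2),\qquad\alpha=\tfrac{2000}{999}\cdot\tfrac{21}{19}=2.21\ldots
\]
The spread is at most $2$, since $\sum_Y(\log Y)^{-\epsilon}$ is a geometric series of sum $O((\log Z_1)^{-\epsilon})$.

For $Z_1^{60}\le d\le Z^3$, take the largest listed $Y$ with $Y^3\le d$. Then $Y\ge d^{1/60}$, and (\ref{eq:pair}) gives
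\[
\Pr(d\mid b(Z))\le\Pr\bigl(a(Y)=a'(Y)\bigr)\le Y^{-0.9}\le d^{-\gamma}.
\]
So $b(Z)$ is $Z_1$-regular.

For a suitable absolute $C_2$, we also have
\begin{equation}\label{eq:b}
|\widehat{b(Z)}(\theta)|\le Q^{-\gamma/20}\quad\text{if}\quad Q=Q_{X_b}(\theta)\ge2^{(\log\log Z)^{C_2}}.
\end{equation}
To see this, apply Lemma~\ref{lem:prod} to $b(Z)-1$, counting $2\cdot4^k$ as one more factor, with $B=2\cdot4^k\log Z$. Since $Q^{0.8}\le X_b^{0.4}\le Z$, there is a factor $a(Y)$ with least parameter $Y\ge Q^{0.8}$, possibly $Y=Z$. Its size is at least $Q^{1.6}$, and minimality gives $Y\le Q^{16}$. By (\ref{eq:a}) we may take $\delta=Q^{-1/8}$, and (\ref{eq:b}) follows.

{\it Step 3.} Define
\[
\alpha\log Y_0=\log n-(\log n)^{1/4},\qquad\log Y_{j+1}=2(\log\log Y_j)^{C_2},
\]
and stop at the first $k$ with $Y_k<Z_2$. For large $Z_2$ the sequence decreases and $Y_{j+2}\le\log Y_j$, so $k=O(\log^*n)$. Put
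\[
\xi=4^k\,b(Y_0)\cdots b(Y_{k-1})\in\W_{t+2}.
\]
Its size satisfies $\log X=\alpha\log Y_0+O((\log\log n)^{C_2+2})$, as required.

Let $Q=Q_X(\theta)\ge H$, and apply Lemma~\ref{lem:prod} with $B=4^kZ_1$. Its lower bound on $Q$ holds if $C_3$ is large. Since $Y_k<Q^{0.8}\le Y_0$, some $j<k$ satisfies $Y_{j+1}<Q^{0.8}\le Y_j$. Then $b(Y_j)$ has size at least $Q^{1.6}$, and $Q^{1/2}\ge Y_{j+1}^{1/2}$, which is the threshold in (\ref{eq:b}). Hence $|\hat\xi(\theta)|\le Q^{-\gamma/40}+Q^{-\gamma/10}\le Q^{-\gamma/50}$.
\end{IEEEproof}

\begin{lemma}\label{lem:near}
Let $r=300000$. With $t$ and $H$ as in Lemma~\ref{lem:random}, every large integer $n$ is the sum of $r+1$ elements of $\W_{t+2}$ and an integer in $[0,H^4)$.
\end{lemma}
\begin{IEEEproof}
Let $\xi_1,\ldots,\xi_r$ be copies of $\xi$, and let $U$ be uniform on the integers in $[0,H^4)$, all independent. Put
\[
p(m)=\Pr(\xi_1+\cdots+\xi_r+U=m)=\int_0^1\hat\xi(\theta)^r\,\hat U(\theta)\,e(-m\theta)\,d\theta .
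\]
Some $m_0\le(r+1)X\le n/2$ has $p(m_0)\ge1/((r+1)X)$. We show that $p(m)>0$ whenever $|m-m_0|\le X/H^4$, by bounding
\[
|p(m)-p(m_0)|\le\int_0^1|\hat\xi(\theta)|^r\,|\hat U(\theta)|\,\bigl|1-e((m-m_0)\theta)\bigr|\,d\theta .
\]

Where $Q_X(\theta)>H$, we have $|\hat\xi(\theta)|^r\le Q_X(\theta)^{-3}$. Splitting dyadically, this range contributes at most
\[
2\sum_{j\ge0}(2^jH)^{-3}\cdot\frac{2(2^{j+1}H)^2}X=\frac{32}{HX}.
\]
The remaining $\theta$ form a set of measure at most $2H^2/X$. Each lies within $H/X$ of a fraction with denominator at most $H$, so either $\|\theta\|\le H/X$ or $\|\theta\|\ge1/(2H)$. In the first case the last factor of the integrand is at most $2\pi H^{-3}$. In the second case $|\hat U(\theta)|\le H^{-3}$. Altogether $|p(m)-p(m_0)|\le50/(HX)<p(m_0)$.

It remains to find $w\in\W_2$ within $X/H^4$ of $n-m_0$, for then $p(n-w)>0$. Write $n-m_0=2^\ell x$ with $\ell\in\mathbb Z$ and $1\le x<2$, and let $J=\lfloor(\log n)^{1/3}\rfloor$. Start with $\Pi=1$. For $j=1,\ldots,J$ in turn, multiply $\Pi$ by $1+2^{-j}$ if the result is at most $x$. By induction, $1\le x/\Pi<1+2^{-j}$ after step $j$. So $w=2^\ell\Pi$ is within $n2^{-J}\le X/H^4$ of $n-m_0$. Since $\ell>\sum_{j\le J}(j+1)$, the number $w$ is a product of twos and of numbers $2\cdot2^j+2$. These lie in $\W_2$ by (\ref{eq:W}).
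\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:binary}]
We claim that every even $n>0$ is a sum of at most $2r+3<2^{20}$ elements of $\W_T$, where $T=\log^*n+O(1)$. Any bounded even number lies in $\W_T$ itself. For large $n$, apply Lemma~\ref{lem:near}, and apply it again to the remainder $n_1$ if that is large. Both remainders are even. Since $\log n_1\le4(\log^*n)^{C_3}$, we have $\log^*n_1=O(\log\log^*n)$. So the second remainder $n_2$, if nonzero, satisfies $2\log n_2\le\log^*n+O(1)$ and lies in $\W_T$. This proves the claim.

(a) Take $n=2L$. By Lemma~\ref{lem:rules}(d), $L$ is a sum of at most $s=2^{20}$ lengths $L_j$, each admitting a binary $(M,M,L_j)$-CCC for every power of two $M\ge2^{T+1}$. Let $A_j$ be their polynomial matrices, delayed so that they occupy consecutive intervals of $[0,L)$. Pad the list with zero matrices to $s$ terms. Then
\[
A=\begin{pmatrix}A_1&\cdots&A_s\end{pmatrix}(H_s\otimes I_M)
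\]
is an $M\times sM$ array of binary sequences of length $L$, and $AA^*=s\sum_jA_jA_j^*=sML\,I$.

(b) We may assume that $L\ge3$. Let $n$ be the even member of $\{L-1,L-2\}$, and write $n=\sum_jw_j$ as in the claim. Then $2L=w_0+\sum_j2w_j$ with $w_0\in\{2,4\}\subseteq\W_0$. Repeated use of (\ref{eq:W}) gives $2L\in\W_{s(T+2)}$, and Lemma~\ref{lem:rules}(d) gives the CCC.
\end{IEEEproof}

\end{document}
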